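\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\def\m{\mathcal}
\def\mb{\mathbb}
\def\eps{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}

\title{Exact Rates and Adaptation in Nonparametric Active Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the minimax excess risk of active learning when the regression function is $\beta$-H\"older, the noise exponent is $\gamma$ and the marginal distribution is regular. The result covers every pair $(\beta,\gamma)$ for which the rate is not exponential. For $\beta>1$, the rate conjectured by Minsker is correct when $1\le\gamma\le d$ and is too slow by a power of the label budget whenever $0<\gamma<1$. The true rate has no logarithmic factor, except on one curve of parameters, where we find its exact power. A single algorithm, which is told neither $\beta$ nor $\gamma$, attains all these rates.
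\end{abstract}

\noindent{\bf Keywords:} active learning, classification, minimax rates, adaptation, sublevel sets.

\section{Introduction}

Consider a random pair $(X,Y)\in[0,1)^d\times\{-1,1\}$ with law $P$. Write $\Pi$ for the law of $X$ and $\eta(x)=\mb E(Y|X=x)$. The error probability of a classifier $g$ exceeds the smallest possible one by the {\it excess risk}
$$
\m E(g)=\int(-\eta g)_+\,d\Pi .
$$
An {\it active learner} has a budget of $N$ labels and decides sequentially where to request them. We ask how small it can make $\m E$ when $\eta$ is H\"older smooth of order $\beta$ and satisfies {\it Tsybakov's low noise assumption}
\begin{equation}\label{noise}
\Pi(|\eta|\le t)\le Bt^\gamma\qquad\text{for all }t>0 .
\end{equation}

For marginals that are nearly uniform on their support, Audibert and Tsybakov \cite{AT} obtained the passive rate $N^{-\beta(1+\gamma)/(2\beta+d)}$. Castro and Nowak \cite{CN} studied active learning when smoothness is imposed on the decision boundary. The present problem is due to Minsker \cite{M}. For $\beta\gamma\le d$ he proved the lower bound $N^{-\beta(1+\gamma)/(2\beta+d-\beta\gamma)}$. He matched it adaptively, up to logarithms, for $\beta\le1$ and under an extra assumption relating the $L_2$ and uniform approximation errors of $\eta$. He conjectured that in general the correct rate is, up to logarithms,
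\begin{equation}\label{conj}
N^{-\frac{\beta(1+\gamma)}{2\beta+d-\gamma(\beta\wedge1)}} .
\end{equation}

Locatelli, Carpentier and Kpotufe \cite{LCK} removed the extra assumption. For every $\beta$ they obtained \eqref{conj} as an adaptive upper bound, with $N/\log^4N$ in place of $N$. Their learner may query any point, need not know $\Pi$, and requires only the lower bound in \eqref{reg} below. For $\beta>1$ they proved a matching lower bound at $\gamma=1$ and left the other values of $\gamma$ open, noting that further transitions might occur. To our knowledge these are the best results so far. Kpotufe, Yuan and Zhao \cite{KYZ} showed that the gain over passive learning can vanish if the set $\{\eta=0\}$ is exempted from \eqref{noise}.

Here we solve the problem in the setting of \cite{M}. Assume that $(\beta\wedge1)\gamma\le d$, since otherwise the risk is exponentially small. Put
$$
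\kappa=\min\{\beta,\lceil1/\gamma\rceil\},\qquad k=\lceil\kappa\rceil-1,\qquad a_1=2\beta+d-\kappa\gamma,\qquad a_2=2\beta+d-1,
$$
$$
\rho_1=\frac{\beta(1+\gamma)}{a_1},\qquad \rho_2=\frac{\beta(1+1/k)}{a_2},\qquad \rho=\min\{\rho_1,\rho_2\},
$$
with the conventions $\rho_1=\infty$ if $\kappa\gamma>d$ and $\rho_2=\infty$ if $k=0$. Call $(\beta,\gamma)$ {\it critical} if $\kappa=\beta$ and $\rho_1=\rho_2$. We prove that the minimax excess risk has the exact order
\begin{equation}\label{rate}
r_N=\Lambda^{1+\rho}N^{-\rho},\qquad
\Lambda=\begin{cases}\log N&\text{if $(\beta,\gamma)$ is critical,}\\ 1&\text{otherwise,}\end{cases}
\end{equation}
and that one learner attains it for all $(\beta,\gamma)$ at once.

If $\beta\le1$ or $\gamma\ge1$, then $r_N$ equals \eqref{conj}. In this range the conjecture holds with no logarithm, even for adaptive learners. If $\gamma<1<\beta$, then $\kappa>1$ and $1/k>\gamma$, so both $\rho_1$ and $\rho_2$ exceed the exponent in \eqref{conj}, and the conjecture fails. For example, when $d=\beta=2$:
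$$
\begin{array}{c|cccc}
\gamma&(0,7/9)&7/9&(7/9,1]&[1,2]\\ \hline
r_N\rule{0pt}{15pt}&N^{-\frac{1+\gamma}{3-\gamma}}&N^{-4/5}\log^{9/5}N&N^{-4/5}&N^{-\frac{2(1+\gamma)}{6-\gamma}}
\end{array}
$$
Integers enter because a $\beta$-smooth function that vanishes to an order below $\beta$ must vanish to an integer order.

Section 2 fixes the model and describes the basic procedure. Section 3 proves the lower bound and then the upper bound. Two auxiliary proofs are given in the appendices.

\section{Preliminaries}

As in \cite{M}, the learner knows $\Pi$. At each of at most $N$ steps it draws a point from a distribution determined by the past, and receives a label from the conditional law of $Y$ at that point. Our algorithms only draw from distributions $\Pi(\cdot|A)$, which we call {\it requesting a label in $A$}. The lower bound allows arbitrary queries. An algorithm that is about to exceed its budget stops and returns the constant $1$.

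Dyadic cubes are half-open. We write $\m D_j$ for the family of dyadic cubes of side $2^{-j}$ that have positive $\Pi$-measure, $x_Q$ for the lowest corner of $Q$, and $\|f\|_Q=\sup_Q|f|$. Distances are taken in the maximum norm.

\begin{definition}
Let $l=\lceil\beta\rceil-1$. The class $\Sigma(\beta,K)$ consists of the functions in $C^l([0,1]^d)$ whose partial derivatives of order at most $l$ are bounded by $K$, and whose derivatives of order $l$ are $(\beta-l)$-H\"older with constant $K$.
\end{definition}

Up to the value of $K$, this class contains every regression function satisfying the Taylor remainder condition of \cite{AT,M}.

\begin{definition}
$P\in\m P_U(\beta,\gamma)$ if $\eta\in\Sigma(\beta,K)$, condition \eqref{noise} holds, and $\Pi$ is $(u_1,u_2)$-regular:
\begin{equation}\label{reg}
u_12^{-jd}\le\Pi(Q)\le u_22^{-jd}\qquad\text{for all }j\ge0,\ Q\in\m D_j .
\end{equation}
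\end{definition}

Regularity implies $\Pi\le u_2\Vol$. Positive constants $c,C$, and those implicit in $\asymp$, depend only on the {\it class parameters} $d,\beta,\gamma,K,B,u_1,u_2$. The budget $N$ is assumed large in terms of these parameters. For a random variable, $\|\cdot\|_q$ is the $L_q$ norm. We will use the elementary facts
\begin{equation}\label{facts}
k<\beta,\qquad k\gamma<1,\qquad \kappa=\beta\wedge1\ \text{ if }k=0,\qquad \kappa\gamma<2\ \text{ if }k\ge1 .
\end{equation}

\subsection{Learning algorithm}

The basic procedure follows \cite{M,LCK} in shrinking an active set on which the sign of $\eta$ is uncertain. The difference is that each label has a price $\lambda$. A cube is sampled only if the risk at stake in it exceeds the price of the labels needed, and the ratio of the two sets the confidence level.

The parameters are an integer $M\ge1$, a trial smoothness $b\in[1/M,M]$ and a price $\lambda\in[N^{-M},1]$. Put $\eps_j=2^{-jb}$ and
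$$
\psi(z)=z\quad(0\le z\le1),\qquad \psi(z)=(1+\log z)^2\quad(z\ge1).
$$
This function is increasing, $\psi(z)\le2z$, and $\psi(z)\le C_\alpha z^\alpha$ for each $\alpha\in(0,1]$. Let $(e_l)$ be an orthonormal basis of the polynomials of degree less than $b$ in $L_2(\Pi(\cdot|Q))$. From $n$ labels requested in $Q$ we form
\begin{equation}\label{est}
\hat\eta_Q=\sum_l\Big(\frac1n\sum_{i=1}^nY_ie_l(X_i)\Big)e_l .
\end{equation}

\medskip\noindent{\bf Algorithm 1.} Start with $\hat A_0=[0,1)^d$ and $g\equiv1$. For $j=0,1,\ldots$ and each $Q\in\m D_j$, compute
$$
z_Q=\eps_j^3\,\Pi(\hat A_j\cap Q)/\lambda .
$$
\begin{itemize}
\item If $z_Q<1$, request nothing, and put no point of $Q$ in $\hat A_{j+1}$.
\item If $z_Q\ge1$, request $n_Q=\lceil\eps_j^{-2}\psi(z_Q)\rceil$ labels in $Q$. Reset $g=\sign\hat\eta_Q$ on $\hat A_j\cap Q$, and let $\hat A_{j+1}\cap Q=\{x\in\hat A_j\cap Q:|\hat\eta_Q(x)|\le2M\eps_j\}$.
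\end{itemize}
The run ends by level $J=\lceil M^2\log_2N\rceil$, where every $z_Q$ is less than $1$. It returns $g$. We denote the number of labels it uses by $T$; the budget will be enforced in Section \ref{upper}.

\subsection{Comparison inequalities}

Optimizing the inequality $\Pi(g\ne\sign\eta)\le Bt^\gamma+\m E(g)/t$ gives the familiar bound
\begin{equation}\label{comp}
\Pi(g\ne\sign\eta)\le C\m E(g)^{\gamma/(1+\gamma)} .
\end{equation}
A standard way to choose between classifiers $g,g'$ (see, e.g., \cite{BHV}) is a {\it duel}: request $n$ labels in $\{g\ne g'\}$ and keep the classifier with fewer mistakes. If that set is null, keep either one.

\begin{proposition}\label{duel}
Under \eqref{noise}, for every $t>0$, the winner has excess risk at most
$2\min\{\m E(g),\m E(g')\}+C(t/n)^{(1+\gamma)/2}$ with probability at least $1-e^{-t}$.
\end{proposition}
\begin{proof}
It suffices to consider the case $\m E(g')>2\m E(g)$. By \eqref{comp},
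$$
\mb E\big(Yg(X)\,\big|\,g(X)\ne g'(X)\big)=\frac{\m E(g')-\m E(g)}{\Pi(g\ne g')}\ge c\,\m E(g')^{1/(1+\gamma)} .
$$
By Hoeffding's inequality, $g'$ wins with probability at most $\exp(-cn\m E(g')^{2/(1+\gamma)})$. This is below $e^{-t}$ unless $\m E(g')\le C(t/n)^{(1+\gamma)/2}$.
\end{proof}

\section{Main results}

We show first that no learner improves on $r_N$, and then that one learner attains it.

\subsection{Minimax lower bounds for the excess risk}

\begin{theorem}\label{lower}
Let $\beta,\gamma,K>0$, $(\beta\wedge1)\gamma\le d$, $u_1\le4^{-d-1}$ and $u_2\ge4^{d+1}$, and let $B$ be large enough in terms of $d,\beta,\gamma,K$. For all large $N$, the output $\hat g$ of any active learner with budget $N$ satisfies
$$
\sup_{P\in\m P_U(\beta,\gamma)}\mb E\,\m E(\hat g)\ge c\,r_N .
$$
\end{theorem}

We use a form of Assouad's lemma that allows bumps of different heights.

\begin{proposition}\label{assouad}
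Fix $\Pi$. For $\omega\in\{-1,1\}^m$ let $\eta_\omega=\eta_0+\sum_i\omega_i\varphi_i$, where the $\varphi_i$ have disjoint supports, $|\varphi_i|\le\tau_i$ and $|\eta_\omega|\le1/2$. Let $E_i$ be disjoint sets such that $\omega_i\eta_\omega\ge\tau_i/2$ on $E_i$ for all $\omega$. If $S:=\sum_i\tau_i^{-2}\ge16N$ and $\tau_i^3\Pi(E_i)\ge\lambda$ for all $i$, then every learner has $\max_\omega\mb E_\omega\m E(\hat g)\ge2\lambda N$.
\end{proposition}
\begin{proof}
Let $N_i$ be the number of queries in the support of $\varphi_i$, and let $n_i$ be the average of $\mb E_\omega N_i$ over $\omega$. Then $\sum n_i\le N$. Two label distributions with means $\mu,\mu'\in[-\frac12,\frac12]$ have Kullback--Leibler divergence at most $\frac43(\mu-\mu')^2$. By the chain rule and Pinsker's inequality, flipping $\omega_i$ changes the law of the data by at most $2\tau_i(\mb E_\omega N_i)^{1/2}$ in total variation. Hence, for uniform $\omega$ and each $x\in E_i$, we have $\hat g(x)\ne\omega_i$ with probability at least $\frac12(1-2\tau_i\sqrt{n_i})_+$. By the Cauchy--Schwarz inequality, the average risk is at least
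$$
\frac\lambda4\sum_i\tau_i^{-2}(1-2\tau_i\sqrt{n_i})\ge\frac\lambda4\big(S-2\sqrt{SN}\big)\ge2\lambda N .
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Fix a smooth $\chi:\mb R^d\to[0,1]$ that equals $1$ on $[0,1]^d$ and is supported in $(-1,2)^d$. For a cube $Q$ of side $h$ put $\chi_Q(x)=\chi((x-x_Q)/h)$.

\medskip\noindent{\it Step 1: a zero of integer order over a Cantor set.}
Let $1\le p\le\beta$ be an integer and let $\nu$ satisfy $1\le p\nu\le d$. Put $D=d-p\nu\in[0,d-1]$. Given $j\ge2$, set
$$
h=2^{-j},\qquad n=\lceil j\beta/p\rceil\ge j,\qquad\delta=2^{-n},\qquad\text{so that }\delta^p\asymp h^\beta .
$$
We define families $\m T_0,\ldots,\m T_n$ of dyadic cubes adjacent to the face $x_1=0$, starting with the unit cube. If $|\m T_i|<2^{iD}$ and $i+1\notin\{j-1,j\}$, each cube of $\m T_i$ passes to $\m T_{i+1}$ all its $2^{d-1}$ children adjacent to that face. Otherwise it passes only the child containing its lowest corner. Then $|\m T_i|\asymp2^{iD}$. The corners $x_Q$, $Q\in\m T_j$, lie in $4h\mb Z^d$, so the corresponding $\chi_Q$ have disjoint supports. Define
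\begin{align*}
\Omega&=\bigcup_{i<n}\bigcup_{Q\in\m T_i}\big(Q\cap\{x_1\ge2^{-i-1}\}\big)\ \cup\bigcup_{Q\in\m T_n}\big(Q\cap\{x_1<\delta/4\}\big),\\
f_\omega(x)&=x_1^p+\frac{\delta^p}2\sum_{Q\in\m T_j}\omega_Q\chi_Q(x),\qquad E_Q=Q\cap\Omega\cap\{x_1<\delta/4\}\quad(Q\in\m T_j).
\end{align*}
These objects have four properties.
\begin{enumerate}
\item[(a)] Every dyadic cube that meets $\Omega$ has at least a quarter of its volume in $\Omega$. Indeed, it belongs to some $\m T_i$, or lies in one of the upper halves above, or lies in a cube of $\m T_n$.
\item[(b)] The $\beta$-H\"older norms of the $f_\omega$ on $[-1,2]^d$ are bounded, since $\delta^p\le h^\beta$.
\item[(c)] $\Vol(\Omega\cap\{|f_\omega|\le t\})\le Ct^\nu$. Indeed, on $\Omega$ either $x_1\ge\delta$ or $x\in\bigcup E_Q$, so $|f_\omega|\ge\frac14\max(x_1,\delta)^p$. Also $\Vol(\Omega\cap\{x_1<2^{-i}\})\le|\m T_i|2^{-id}\le C2^{-ip\nu}$ for $i\le n$.
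\item[(d)] $\omega_Qf_\omega\ge\delta^p/4$ on $E_Q$. The sets $E_Q$ have equal volumes, with sum $|\m T_n|\delta^d/4\asymp h^{\beta\nu}$.
\end{enumerate}
Let $\Pi$ be uniform on $\Omega$ and let $\eta_\omega=af_\omega$, with $a$ a small constant. By (a)--(c) these distributions belong to $\m P_U(\beta,\nu)$ when $B$ is large. In Proposition \ref{assouad} we have $\tau_Q=a\delta^p/2$, $S\asymp h^{-2\beta-D}$ and $\lambda\asymp h^{\beta(1+\nu)}/S$. Taking the least $j$ with $S\ge16N$ gives the lower bound
$$
cN^{-\beta(1+\nu)/(2\beta+d-p\nu)} .
$$
If $k\ge1$, the choice $(p,\nu)=(k,1/k)$ gives $cN^{-\rho_2}$, because $\m P_U(\beta,1/k)\subset\m P_U(\beta,\gamma)$ for $B\ge1$. If $\kappa<\beta$ and $\kappa\gamma\le d$, then $\kappa=\lceil1/\gamma\rceil$, and the choice $(p,\nu)=(\kappa,\gamma)$ gives $cN^{-\rho_1}$.

\medskip\noindent{\it Step 2: small copies.}
From now on $\kappa=\beta$ and $\beta\gamma\le d$. Let $I$ be a finite set of positive multiples of $\lceil3d/(\beta\gamma)\rceil$. For $i\in I$ put $\varrho_i=2^{2-\lfloor i\beta\gamma/d\rfloor}$. The dyadic cubes $[\varrho_i,2\varrho_i)^d$ are disjoint. Cut the $i$th one into {\it cells} of side $4\cdot2^{-i}$; there are $\asymp2^{i(d-\beta\gamma)}$ of them. In each cell choose a dyadic cube $R$ of side $h_R=2^{-i}$ that does not touch the boundary of the cell.

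To each $R$ attach a set $\Omega^R$ and a family $f^R_\omega$ with its own signs. These are either as in Step 1, or the unit cube and the two constants $\pm1$. Let $\Pi$ be uniform on the union of the sets $x_R+h_R\Omega^R$ and the complement of all the cells. By (a), $\Pi$ is $(4^{-d-1},4^{d+1})$-regular. Put
$$
\eta_\omega(x)=a\|x\|_2^{d/\gamma}+a\sum_R\chi_R(x)\Big[h_R^\beta f^R_\omega\Big(\frac{x-x_R}{h_R}\Big)-\|x\|_2^{d/\gamma}\Big].
$$
The first term is $\beta$-H\"older because $d/\gamma\ge\beta$. On the cell of $R$ we have $\|x\|_2\asymp\varrho_i\ge h_R$ and $\varrho_i^{d/\gamma}\asymp h_R^\beta$. So each summand has the form $h_R^\beta G((x-x_R)/h_R)$, with $G$ of bounded H\"older norm. The summands have disjoint supports. Thus $\eta_\omega\in\Sigma(\beta,K)$ and $|\eta_\omega|\le1/2$ for small $a$. Outside the cells, $\{|\eta_\omega|\le t\}$ has measure at most $Ct^\gamma$.

First take $I=\{i\}$ and the constants $\pm1$. The cells have total mass $\asymp2^{-i\beta\gamma}$, and $|\eta_\omega|=a2^{-i\beta}$ on the cubes $R$, so \eqref{noise} holds. Proposition \ref{assouad} with $E_R=R$ and $2^{ia_1}\asymp N$ gives $cN^{-\rho_1}$. This recovers the bound of \cite{M} and finishes the noncritical case.

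\medskip\noindent{\it Step 3: the critical case.}
Let $I$ consist of all admissible $i$ with $2^{ia_1}\le\sqrt N$, so that $|I|\asymp\log N$. Put $N'=C_1N/\log N$. At scale $i$ use Step 1 with $(p,\nu)=(k,1/k)$ and the least $j$ such that $2^{ia_1+ja_2}\ge N'$. By (c) and $\gamma<1/k$, the cells contribute to $\Pi(|\eta_\omega|\le t)$ at most
$$
C\sum_i2^{-i\beta\gamma}\min\{1,(2^{i\beta}t)^{1/k}\}\le Ct^\gamma .
$$
The bumps at scale $i$ have equal heights $\tau\asymp2^{-(i+j)\beta}$ and sets $E$ of equal mass. Summing over them, and using $\rho_1=\rho_2$, we find
$$
\sum\tau^{-2}\asymp2^{ia_1+ja_2}\asymp N',\qquad
\sum\tau\,\Pi(E)\asymp2^{-i\beta(1+\gamma)-j\beta(1+1/k)}\asymp(N')^{-\rho}.
$$
Hence $\tau^3\Pi(E)\asymp(N')^{-1-\rho}$ for every bump at every scale. Moreover $S\ge16N$ if $C_1$ is large. Proposition \ref{assouad} gives the lower bound $cN(N')^{-1-\rho}\asymp r_N$.
\end{proof}

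\subsection{Upper bounds for the excess risk}\label{upper}

Throughout, $P\in\m P_U(\beta,\gamma)$. Until Theorem \ref{main}, $M$ is a fixed integer, large enough in terms of the class parameters; in particular $1/M\le\beta\le M$. The need to know $M$ is removed at the end.

Our geometric tool is close to results of Yomdin \cite{Y} and of Batchourine and Fefferman \cite{BF} on zero sets, and to van der Corput's sublevel estimate (see \cite{CCW}). Appendix \ref{A} proves the version we need.

\begin{proposition}\label{tube}
For $l\ge1$ there are $c_0,C>0$, depending only on $l$ and $d$, with the following property. Let $f\in C^l([0,1]^d)$ have $\sup|f|=1$, and let each of its derivatives of order $l$ oscillate by at most $c_0$. Then for all $\delta>0$,
$$
\Vol\big\{x\in[0,1]^d:\ \dist(x,\{|f|\le\delta^l\})\le\delta\big\}\le C\delta .
$$
If $d=1$ and $0<t\le c_0$, then $\{|f|\le t\}$ is a union of at most $C$ intervals.
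\end{proposition}

For $0<b\le\beta$, call a dyadic cube $Q$ of side $h$ {\it $b$-steep} if $\|\eta\|_Q>Ah^b$. The derivatives of $\eta$ of order $l=\lceil b\rceil-1$ oscillate on $Q$ by at most $dKh^{b-l}$. We can therefore fix $A\ge1$ so large that, on every $b$-steep cube, the rescaled function
$$
f(y)=\eta(x_Q+hy)/\|\eta\|_Q
$$
satisfies $|f|\ge1/2$ if $l=0$, and satisfies the hypotheses of Proposition \ref{tube} if $l\ge1$. Cubes on which $\eta$ is small are few: by \eqref{noise} and \eqref{reg},
\begin{equation}\label{flat}
\#\{Q\in\m D_j:\|\eta\|_Q\le t\}\le Ct^\gamma2^{jd}.
\end{equation}

\begin{proposition}\label{local}
For $b\le\beta$ and $Q\in\m D_j$, the estimator \eqref{est} satisfies
$\|\hat\eta_Q-\eta\|_Q\le M\eps_j+\xi_Q/\sqrt n$, where $\xi_Q\ge0$ and $\Pr(\xi_Q\ge t)\le Ce^{-ct^2}$.
\end{proposition}
\begin{proof}
Apply Proposition \ref{tube} to a polynomial $p$ of degree less than $\beta$. Since $\Pi(\cdot|Q)\le(u_2/u_1)\Vol(\cdot|Q)$, we get $|p|\ge c\|p\|_Q$ with $\Pi(\cdot|Q)$-probability at least $1/2$. Hence $\|e_l\|_Q\le C$, and the orthogonal projection onto the span of the $e_l$ is bounded in the uniform norm. Comparison with a Taylor polynomial bounds the bias by $C\eps_j$, with $C$ independent of $b$ and $M$. Take $M\ge C$ and apply Hoeffding's inequality to each coefficient.
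\end{proof}

The performance of Algorithm 1 is governed by the deterministic quantities
$$
\bar z_Q(s)=\frac{\eps_j^3\,\Pi(Q\cap\{|\eta|\le s\eps_j\})}\lambda\quad(Q\in\m D_j),\qquad
F_b(\lambda,s)=\sum_{j\le J}\sum_{Q\in\m D_j}\lambda\eps_j^{-2}\psi(\bar z_Q(s)).
$$
Call $b\in[1/M,\beta]$ {\it suitable} if, for all $j\le J$ and $s\ge1$, each cube of $\m D_{\lfloor jb/\beta\rfloor}$ contains at most $Cs^C$ cubes of $\m D_j$ that meet $\{|\eta|\le s2^{-jb}\}$. This holds whenever $\beta-b\le C/\log N$, since then $j-\lfloor jb/\beta\rfloor$ is bounded.

\begin{proposition}\label{geom}
If $\kappa\gamma\le d$ and $b$ is suitable, then $F_b(\lambda,s)\le Cs^C\Lambda\lambda^{\rho/(1+\rho)}$ for all $s\ge1$ and $N^{-M}\le\lambda\le1$.
\end{proposition}
\begin{proof}
For $\bar\jmath=\lfloor jb/\beta\rfloor$ we have $2^{-jb}\le2^{-\bar\jmath\beta}\le2^\beta2^{-jb}$, and each $\bar\jmath$ arises from boundedly many $j$. Comparing each cube with its ancestor at level $\bar\jmath$ gives $F_b(\lambda,s)\le Cs^CF_\beta(\lambda,s)$. So we may assume $b=\beta$.

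Consider $n$ cubes of $\m D_j$, in whose union the set $\{|\eta|\le s\eps_j\}$ has mass $V$. By H\"older's inequality they contribute at most $C_\alpha(\lambda\eps_j^{-2}n)^{1-\alpha}(\eps_jV)^\alpha$ to $F_\beta$, for any $\alpha\in(0,1]$. Suppose that
\begin{equation}\label{xy}
\eps_j^{-2}n\le Cs^C2^x,\qquad\eps_jV\le Cs^C2^{-\rho x-y},\qquad y\ge0 .
\end{equation}
Define $x_0$ by $2^{x_0}=\lambda^{-1/(1+\rho)}$. Take $\alpha=1$ if $x\ge x_0$ and $\alpha=1/(2+2\rho)$ otherwise. The contribution is then at most
\begin{equation}\label{term}
Cs^C\lambda^{\rho/(1+\rho)}\,2^{-c|x-x_0|-cy}.
\end{equation}
Only cubes meeting $\{|\eta|\le s\eps_j\}$ matter. We split them into two types.

{\it Cubes with $\|\eta\|_Q\le(A+dK+s)2^{-j\kappa}$.} By \eqref{flat} and \eqref{noise}, they satisfy \eqref{xy} with $x=ja_1$ and $y=0$. The sum of \eqref{term} over $j$ is at most $Cs^C\lambda^{\rho/(1+\rho)}$. If $k=0$, then $\eta$ oscillates by at most $dK2^{-j\kappa}$ on $Q$, so there are no other cubes.

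{\it The remaining cubes, when $k\ge1$.} Each is $\kappa$-steep, so it lies in a maximal $\kappa$-steep cube $R\in\m D_i$, where $j=i+m$ and $m\ge0$. The unit cube is not steep, so $R$ has a parent, which is not steep. By \eqref{flat} there are at most $C2^{i(d-\kappa\gamma)}$ such $R$ at level $i$. After rescaling $R$, the set $\{|\eta|\le s\eps_j\}$ lies in $\{|f|\le t\}$, where
$$
t=s2^{i\kappa-j\beta}\le(s2^{-m})^k .
$$
Proposition \ref{tube} with $\delta=s2^{-m}$ shows that this set meets at most $Cs2^{m(d-1)}$ cubes of level $j$. With $\delta=t^{1/k}$, it shows that the mass of this set is at most $C2^{-id}t^{1/k}$. Summing over $R$ gives
$$
\eps_j^{-2}n\le Cs2^{ia_1+ma_2},\qquad
\eps_jV\le Cs\,2^{-i[\beta(1+\gamma)+(\beta-\kappa)(1/k-\gamma)]-m\beta(1+1/k)} .
$$
This is \eqref{xy} with $x=ia_1+ma_2$ and $y=i\Delta_1+m\Delta_2$, where
$$
\Delta_1=(\rho_1-\rho)a_1+(\beta-\kappa)(1/k-\gamma)\ge0,\qquad\Delta_2=(\rho_2-\rho)a_2\ge0 .
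$$
It remains to sum $2^{-c|x-x_0|-cy}$ over $i,m\ge0$. If $\Delta_1>0$, summing first over $m$ gives $O(1)$. If $\Delta_2>0$, summing first over $i$ does the same. Both vanish exactly in the critical case, and then the sum is $O(1+x_0)=O(\log N)$.
\end{proof}

\begin{proposition}\label{run}
If $\kappa\gamma\le d$ and $b$ is suitable, then for every $q\ge1$ Algorithm 1 satisfies
$$
\|\m E(g)+\lambda T\|_q\le C_q\Lambda\lambda^{\rho/(1+\rho)} .
$$
\end{proposition}
\begin{proof}
Apply Proposition \ref{local} to each sampled cube, conditionally on the past. Put $\xi_Q=0$ for the other cubes. For $Q\in\m D_j$, let $s_Q$ be the least positive integer with $|\eta|\le s_Q\eps_j$ on $\hat A_j\cap Q$. For the unit cube, $s_Q=1$. If $Q$ has parent $Q'$, then $|\eta|\le(3M+\xi_{Q'})\eps_{j-1}$ on $\hat A_j\cap Q$. Hence
\begin{equation}\label{sQ}
s_Q\le C(1+\xi_{Q'}),\qquad\Pr(s_Q=s)\le Ce^{-cs},\qquad z_Q\le\bar z_Q(s_Q).
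\end{equation}

The points that leave the active set in $Q$ at level $j$ contribute at most $s_Q\eps_j\Pi(\hat A_j\cap Q)=s_Q\lambda\eps_j^{-2}z_Q$ to $\m E(g)$. If $z_Q<1$, then $z_Q=\psi(z_Q)$. If $z_Q\ge1$, these points contribute nothing unless $\|\hat\eta_Q-\eta\|_Q>2M\eps_j$. That inequality forces $\xi_Q>1+\log z_Q$, and so $z_Q\le e^{\xi_Q}\le e^{\xi_Q}\psi(z_Q)$. Since also $n_Q\le2\eps_j^{-2}\psi(z_Q)$, we obtain
$$
\m E(g)+\lambda T\le3\sum_{j\le J}\sum_{Q\in\m D_j}\lambda\eps_j^{-2}s_Qe^{\xi_Q}\psi(\bar z_Q(s_Q)).
$$
Split each term according to the value of $s_Q$. By the Cauchy--Schwarz inequality, $\|e^{\xi_Q}\mathbf 1\{s_Q=s\}\|_q\le C_qe^{-cs/q}$. Minkowski's inequality now bounds the required norm by $C_q\sum_{s\ge1}se^{-cs/q}F_b(\lambda,s)$, and Proposition \ref{geom} applies.
\end{proof}

It remains to choose $b$ and $\lambda$. Dividing the budget among all candidates would lose logarithmic factors. Instead we reveal a small part of each run, estimate the risk and cost of the whole run, and complete only one. This is possible because $g(x)$ depends only on the samples of the cubes that contain $x$. The idea of assessing a local learner without running it in full appears in \cite{BH,BBG}. The rule that smaller trial smoothness takes precedence, used in step 1 below, comes from \cite{LCK}.

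\medskip\noindent{\bf Algorithm 2.} Put $H=N^{1/M}$, $\sigma=H^3N^{-1/2}$ and $m=\lceil H^3\rceil$. Consider all pairs $(b,\lambda)$ with $b\in[1/M,M]\cap(1/M+\mb Z/\log N)$ and $\lambda\in[N^{-M},1]$ a power of $2$. Let $\Theta$ list $\lceil\log^2N\rceil$ independent runs of Algorithm 1 for each pair, in order of nondecreasing $b$. Thus $|\Theta|\asymp\log^4N$. A subscript $\theta$ refers to the run $\theta\in\Theta$. In steps 1 and 2 together, each run may use $N/(4|\Theta|)$ labels; it is {\it dropped} if it needs more.

\begin{enumerate}
\item In each run process only the {\it trunk}, that is, the cubes with $z_Q\ge H$. (The ancestors of a trunk cube are in the trunk.) Let $\Theta_1$ be the set of runs that finish this step. For $\theta\in\Theta_1$, put $w_\theta(x)=0$ if $x$ leaves the active set in a trunk cube. Otherwise put $w_\theta(x)=6M\eps_{j-1}$, where $j$ is the level of the first cube containing $x$ that is not in the trunk. Let $W_\theta=\int w_\theta\,d\Pi$.

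Define $\tilde g_\theta(x)=g_{\theta'}(x)$, where $\theta'$ is the first run in $\Theta_1$ with $\theta'\le\theta$ and $w_{\theta'}(x)=0$; if there is none, take $\theta'=\theta$. Define also
$$
v_\theta(x)=\sum_j\ \sum_{Q\in\m D_j:\,1\le z_Q<H}n_Q\,\frac{\mathbf 1\{x\in\hat A_j\cap Q\}}{\Pi(\hat A_j\cap Q)} .
$$
Then $\int v_\theta\,d\Pi$ is the cost of the run outside its trunk. The functions $\tilde g_\theta$ and $v_\theta$ are not computed yet.

\item For each $\theta\in\Theta_1$ draw a sample $\m X_\theta$ of $m$ unlabeled points from $w_\theta\,d\Pi/W_\theta$; it is empty if $W_\theta=0$. At every point $x$ of every such sample, compute $\tilde g_\theta(x)$ and $v_\theta(x)$ for all $\theta\in\Theta_1$, by processing the cubes that contain $x$. Also let $\tilde\eta(x)$ be the mean of $\lceil N/H^4\rceil$ fresh labels requested in the cube of $\m D_J$ that contains $x$.

\item Accept $\theta$ if it has not been dropped and
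\begin{align*}
\hat T_\theta&:=\frac{W_\theta}m\sum_{x\in\m X_\theta}\frac{v_\theta(x)}{w_\theta(x)}\le\frac{3N}8,\\
\hat L_{\theta,\theta'}&:=\frac{W_{\theta'}}m\sum_{x\in\m X_{\theta'}}\min\Big\{1,\frac{(-\tilde\eta(x)\tilde g_\theta(x)-\sigma)_+}{w_{\theta'}(x)}\Big\}\le(\lambda_\theta+\lambda_{\theta'})N\quad\text{for all }\theta'\in\Theta_1 .
\end{align*}
Complete an accepted run $\hat\theta$ with the smallest price and return $\tilde g_{\hat\theta}$. If no run is accepted, return $1$.
\end{enumerate}

\begin{proposition}\label{interior}
If $\kappa\gamma<d$, then with probability at least $1-Ce^{-c\log^2N}$ Algorithm 2 returns a classifier with excess risk at most $Cr_N$.
\end{proposition}
\begin{proof}
Here $\rho<(1+\gamma)/2$, so for large $M$
\begin{equation}\label{M}
\sigma^{1+\gamma}\le N^{-\rho},\qquad\frac{2(1+\rho)}{3+\gamma}<1-\frac4M .
\end{equation}
Imagine that each run has, for each cube, an infinite sample drawn in advance, and that the learner pays only for the entries it reads. This does not change the law of the procedure, and it defines every run completely, whether or not it is executed. Call an event {\it likely} if it fails with probability at most $Ce^{-c\log^2N}$.

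\medskip\noindent{\it (i) Two deterministic bounds.} For $\theta\in\Theta_1$,
\begin{equation}\label{det}
\lambda_\theta v_\theta\le w_\theta,\qquad W_\theta\le H\lambda_\theta N .
\end{equation}
The first follows from $\lambda n_Q\le4\eps_j\Pi(\hat A_j\cap Q)$ and $\sum_{i\ge j}\eps_i\le M\eps_{j-1}/\log2$. For the second, a maximal cube $Q\in\m D_j$ outside the trunk contributes $6M2^b\lambda\eps_j^{-2}z_Q\le CH\lambda\eps_j^{-2}$ to $W_\theta$. Either $j=0$, or $\eps_j^{-2}\le Cn_{Q'}$ for its parent $Q'$, which is in the trunk. Hence $W_\theta\le CH\lambda(1+N/|\Theta|)\le H\lambda N$.

\medskip\noindent{\it (ii) Trunks with $b\le\beta$ are correct.} There are at most $N^C$ cubes in all. So it is likely that $\xi_Q\le\log H$ for all cubes of all runs with $b\le\beta$. Then $\|\hat\eta_Q-\eta\|_Q\le2M\eps_j$ throughout their trunks. For such a run in $\Theta_1$, the label $g_\theta$ is correct where $w_\theta=0$, and $|\eta|\le w_\theta$ elsewhere. Write $\ell_\theta=(-\eta\tilde g_\theta)_+$. For $\theta'\in\Theta_1$ with $b_{\theta'}\le\beta$, the precedence rule gives
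\begin{equation}\label{env}
\m E(\tilde g_{\theta'})\le\m E(g_{\theta'}),\qquad\ell_\theta\le w_{\theta'}\ \text{ a.e., for all }\theta\ge\theta'\text{ in }\Theta_1 .
\end{equation}

\medskip\noindent{\it (iii) The estimates are accurate.} On a cube of level $J$, $\eta$ oscillates by at most $C/N$. By Hoeffding's inequality it is likely that $|\tilde\eta-\eta|\le\sigma$ at all sampled points, and there
$$
(\ell_\theta-2\sigma)_+\le(-\tilde\eta\tilde g_\theta-\sigma)_+\le\ell_\theta .
$$
Condition on all the runs and consider the $[0,1]$-valued functions $\lambda_\theta v_\theta/w_\theta$, $\min\{1,\ell_\theta/w_{\theta'}\}$ and $\min\{1,(\ell_\theta-2\sigma)_+/w_{\theta'}\}$. Since $m\ge H^3$, it is likely that all their sample means are within $1/(8H)$ of their expectations. By \eqref{det}, for every run $\theta$ that is not dropped,
\begin{gather}
\Big|\hat T_\theta-\int v_\theta\,d\Pi\Big|\le\frac N8,\label{cost}\\
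\int\min\{w_{\theta'},(\ell_\theta-2\sigma)_+\}\,d\Pi-\frac{\lambda_{\theta'}N}8\le\hat L_{\theta,\theta'}\le\m E(\tilde g_\theta)+\frac{\lambda_{\theta'}N}8 .\label{loss}
\end{gather}

\medskip\noindent{\it (iv) A good run is accepted.} Let $b_*$ be the largest grid value not exceeding $\beta$. It is suitable. Let $\lambda_*$ be a power of $2$ between $C_1r_N/N$ and $2C_1r_N/N$. Since $r_N/N=(\Lambda/N)^{1+\rho}$, Proposition \ref{run} gives $\mb E(\m E(g)+\lambda_*T)\le\lambda_*N/16$ for this pair when $C_1$ is large.

In the trunk, $n_Q\le C(\log N)^2\eps_j^{-2}\psi(z_Q/H)$. By \eqref{sQ} and Proposition \ref{geom}, the expected cost of the trunk is at most
$$
\frac{C\log^2N}{H\lambda_*}\sum_{s\ge1}e^{-cs}F_{b_*}(H\lambda_*,s)\le CNH^{-1/(1+\rho)}\log^2N\le\frac N{32|\Theta|}.
$$
By Markov's inequality, with probability at least $1/2$ a given copy has both $\m E(g)+\lambda_*T\le\lambda_*N/4$ and trunk cost at most $N/(8|\Theta|)$. So it is likely that some copy $\theta_*$ has both properties.

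On the event in (ii), $s_Q\le C\log N$. Every sampled cube of $\theta_*$ then satisfies
$N^{-1-\rho}\le\lambda_*z_Q\le C\eps_j^{3+\gamma}\log^\gamma N$.
By \eqref{M}, processing all cubes that contain a given point costs at most
$CN^{2(1+\rho)/(3+\gamma)}\log^5N\le N/H^4$.
There are at most $m|\Theta|$ points, so step 2 costs this run less than $N/(8|\Theta|)$, and it is not dropped. By \eqref{env}--\eqref{loss} it is accepted.

\medskip\noindent{\it (v) The selected run is good.} In steps 1 and 2 the runs use at most $N/4$ labels, and the estimates $\tilde\eta$ use $o(N)$. By \eqref{cost}, completing $\hat\theta$ takes at most $N/2$. So the budget is respected.

By (iv), $\lambda_{\hat\theta}\le\lambda_*$. Let $\theta'$ be the earlier of $\hat\theta$ and $\theta_*$. Then $b_{\theta'}\le\beta$ and $\lambda_{\theta'}\le\lambda_*$, and $\ell_{\hat\theta}\le w_{\theta'}$ by \eqref{env}. Acceptance and \eqref{loss} give $\int(\ell_{\hat\theta}-2\sigma)_+d\Pi\le3\lambda_*N$. Finally,
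$\ell_{\hat\theta}\le2(\ell_{\hat\theta}-2\sigma)_++4\sigma\mathbf 1\{|\eta|\le4\sigma\}$, so that
$$
\m E(\tilde g_{\hat\theta})\le6\lambda_*N+B(4\sigma)^{1+\gamma}\le Cr_N .
$$
\end{proof}

When $\kappa\gamma=d$, evaluating one run at one point can use a fixed fraction of the budget, so another rule is needed. In this case the noise condition lets us read a suitable $b$ from a passive sample.

\medskip\noindent{\bf Algorithm 3.} Put $j_1=\lfloor\log_2N/(6dM^2)\rfloor$ and $j_2=\lfloor\log_2N/(2d)\rfloor$.
\begin{enumerate}
\item Request $\lfloor\sqrt N/2\rfloor$ labels in each cube of $\m D_{j_2}$. Let $\tilde\eta$ equal their mean on that cube, and $0$ outside these cubes. Let $\hat b$ be the least $b\in[1/M,M]$ such that $\|\tilde\eta\|_Q\ge2^{-jb}/M$ for all $j\le j_1$ and $Q\in\m D_j$. If there is none, put $\hat b=M$.
\item Run Algorithm 1 with $b=\hat b$ and $\lambda=2^{-i}$ for $i=0,1,\ldots,\lfloor M\log_2N\rfloor$, stopping early if $N/2$ labels do not suffice. Return the output of the last completed run, or $1$ if there is none.
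\end{enumerate}

\begin{proposition}\label{boundary}
Suppose that $\beta\gamma=d$, and that $\beta\le1$ or $d=1$. Then the output of Algorithm 3 satisfies $\|\m E\|_q\le C_qN^{-(1+\gamma)/2}$ for every $q\ge1$.
\end{proposition}
\begin{proof}
Here $\kappa=\beta$, $\rho=(1+\gamma)/2$ and $\Lambda=1$. Appendix \ref{B} shows that $\hat b$ is suitable with probability at least $1-Ce^{-N^c}$. Condition on such a value. Let $\m E_i$ and $T_i$ be the risk and cost of the complete $i$th run, and put $\m E_{-1}=1$. By Proposition \ref{run},
$$
\|\m E_i\|_q\le C_q2^{-i\rho/(1+\rho)},\qquad\|T_0+\dots+T_i\|_q\le C_q2^{i/(1+\rho)} .
$$
Let $\hat\imath\ge-1$ be the index of the last completed run. Put $i_*=\lfloor(1+\rho)\log_2N\rfloor$, which is in the range of $i$ for $M\ge1+\rho$. For $i<i_*$ and any $p\ge1$, Markov's inequality gives
$$
\Pr(\hat\imath=i)\le\Pr(T_0+\dots+T_{i+1}>N/2)\le C_p2^{-p(i_*-i)/(1+\rho)} .
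$$
Taking $p>2q\rho$, we conclude that
$$
\|\m E_{\hat\imath}\|_q\le\sum_{i\ge i_*}\|\m E_i\|_q+\sum_{i<i_*}\|\m E_i\|_{2q}\Pr(\hat\imath=i)^{1/(2q)}\le C_qN^{-\rho}.
$$
\end{proof}

Combining these procedures gives our main result.

\begin{theorem}\label{main}
There is an active learner, depending only on $d$, $\Pi$ and the budget $N\ge2$, whose output $\hat g$ has the following property. For all class parameters with $\beta,\gamma>0$ and $(\beta\wedge1)\gamma\le d$, and for all $q\ge1$,
$$
\sup_{P\in\m P_U(\beta,\gamma)}\big(\mb E\,\m E(\hat g)^q\big)^{1/q}\le C_q\,r_N .
$$
If $\kappa\gamma<d$, then also $\m E(\hat g)\le Cr_N$ with probability at least $1-Ce^{-c\log^2N}$.
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item The bound holds on every subclass. So for $\gamma<1<\beta$ the rate \eqref{conj} is also incorrect for the uniform marginal, and under the extra assumption of \cite{M}.
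\item If $(\beta\wedge1)\gamma>d$, then by \eqref{flat} all cubes of some fixed $\m D_j$ are $(\beta\wedge1)$-steep. On each of them $\eta$ has constant sign and $|\eta|\ge c$, so majority votes have expected excess risk at most $Ce^{-cN}$.
\end{enumerate}

\begin{proof}
Enumerate Algorithms 2 and 3, for all $M\ge5$, as $\m L_1,\m L_2,\ldots$ Put $N_i=\lfloor2^{-i-1}N\rfloor$, and let $I$ be the last index with $N_I\ge2$. For $i\le I$, run $\m L_i$ with budget $N_i$ to obtain $g_i$. Set $G_I=g_I$. For $i<I$, let $G_i$ be the winner of a duel between $g_i$ and $G_{i+1}$ with $N_i$ labels. The learner returns $\hat g=G_1$ and uses at most $N$ labels. By Proposition \ref{duel}, for each fixed $i$ and all $t>0$,
\begin{equation}\label{agg}
\Pr\Big(\m E(\hat g)>2^i\m E(g_i)+C_i(t/N)^{(1+\gamma)/2}\Big)\le ie^{-t}.
\end{equation}
Note also that $r_{N_i}\le C_ir_N$. There are three cases.

{\it Case $\kappa\gamma<d$.} Apply Proposition \ref{interior} and \eqref{agg}, with $i$ determined by the class parameters. Since $\rho<(1+\gamma)/2$, integrating in $t$ gives the moment bound, and $t=\log^2N$ gives the probability bound.

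{\it Case $\kappa\gamma=d$.} By \eqref{facts}, either $\kappa\le1$ or $d=1$, and $r_N=N^{-(1+\gamma)/2}$. Since $\eta\in\Sigma(\kappa,C)$, we can apply Proposition \ref{boundary} with $\kappa$ in place of $\beta$, and then \eqref{agg}.

{\it Case $\kappa\gamma>d$.} By \eqref{facts}, $k\ge1$ and $d=1$, so $r_N=N^{-(1+1/k)/2}$. By \eqref{flat}, all cubes of some fixed $\m D_j$ are $\kappa$-steep. Proposition \ref{tube}, applied to each of them, gives $\Pi(|\eta|\le t)\le Ct^{1/k}$. Thus $P\in\m P_U(k,1/k)$ with new constants, and the previous case applies to the same learner.
\end{proof}

\section{Conclusion and open problems}

Theorems \ref{lower} and \ref{main} show that \eqref{rate} is the minimax rate over $\m P_U(\beta,\gamma)$, and that not knowing the class parameters costs only a constant factor. Two related questions are not addressed here.
\begin{itemize}
\item Our lower bounds, like that of \cite{M}, use regular marginals whose supports have holes. What is the exact rate, for all $\beta$ and $\gamma$, when $\Pi$ is required to be Lebesgue measure?
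\item We have counted labels only. Can the same rates be reached in nearly linear running time, which \cite{M} achieves for $\beta\le1$?
\end{itemize}

\appendix
\section{Proof of Proposition \ref{tube}}\label{A}

Constants here depend only on $l$ and $d$, and $c_0$ is chosen last. Let $p$ be a Taylor polynomial of $f$ of degree $l$. All derivatives of $f-p$ of order at most $l$ are $O(c_0)$. Hence $1/2\le\sup|p|\le2$, and the derivatives of $f$ of order at most $l$ are bounded by $C$.

By equivalence of norms on polynomials, at every point some directional derivative $\partial_v^ip$ with $0\le i\le l$ and $\|v\|_\infty=1$ is at least a constant in absolute value. We can therefore cut $[0,1]^d$ into boundedly many subcubes $S$, each with an order $i\le l$ and a unit vector $v_0$ such that
$$
c\le|\partial_v^if|\le C\quad\text{on }S,\qquad\text{for all }v\in V:=v_0+c\{0,\ldots,l\}^d .
$$
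We take $c$ small enough that $1/2\le\|v\|_\infty\le2$ on $V$. This already gives the assertion for $d=1$: on $S$, either $i=0$ and $|f|>c_0$, or each of $f\pm t$ has at most $i$ zeros.

Let $0<r\le1$. Let $E\subset S$ consist of the points within $2r$ of $\partial S$, together with the other points $x$ such that $\partial_v^mf(x+\tau v)=0$ for some $v\in V$, $m<i$ and $|\tau|\le r$. By Rolle's theorem, $\partial_v^mf$ has at most $l$ zeros in $S$ on each line of direction $v$. By Fubini's theorem, $\Vol(E)\le Cr$.

Fix $x\in S\setminus E$ and $v\in V$. Put $\phi(\tau)=f(x+\tau v)$ and $I_m=[-2^{m-i}r,2^{m-i}r]$. We claim that $\max_{I_m}|\phi^{(m)}|\le C\min_{I_m}|\phi^{(m)}|$ for $m\le i$. This is clear for $m=i$. Suppose it holds for $m+1$. The function $\phi^{(m)}$ is monotone and has no zero on $I_{m+1}$, so
\begin{equation}\label{ind}
\min_{I_m}|\phi^{(m)}|\ge cr\min_{I_{m+1}}|\phi^{(m+1)}|\ge cr\max_{I_{m+1}}|\phi^{(m+1)}| .
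\end{equation}
Its oscillation on $I_m$ is at most $2r\max_{I_{m+1}}|\phi^{(m+1)}|$, and the claim follows.

Iterating \eqref{ind} gives $r^m|\partial_v^mf(x)|\le C|f(x)|$ for $m\le i$. In particular $|f(x)|\ge cr^i\ge cr^l$, so the same inequality holds for $i<m\le l$. A polynomial in $v$ of degree at most $l$ is determined by its values on $V$. Therefore
$$
|\partial^\alpha f(x)|\le Cr^{-|\alpha|}|f(x)|\qquad\text{for all }|\alpha|\le l .
$$
Taylor's formula, with remainder $O(\|y-x\|_\infty^l)$, now gives $|f(y)|\ge|f(x)|/2\ge c'r^l$ whenever $\|y-x\|_\infty\le c'r$, for a small constant $c'<1$.

Take $r=2\delta/c'$; if $r>1$ there is nothing to prove. Every point within $\delta$ of $\{|f|\le\delta^l\}$ then lies in one of the sets $E$, whose total volume is at most $C\delta$. \qed

\section{Suitability of $\hat b$}\label{B}

Assume the hypotheses of Proposition \ref{boundary}. By Hoeffding's inequality, with probability at least $1-Ce^{-N^c}$ we have
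$$
|\tilde\eta-\eta|\le CN^{-1/(5dM)}\le2^{-j_1M}/(2M)
$$
on all cubes of $\m D_{j_2}$. We work on this event and write $b=\hat b$.

Since $\beta\gamma=d$, conditions \eqref{noise} and \eqref{reg} show that the $\Pi$-essential supremum of $|\eta|$ on $Q\in\m D_j$ is at least $(u_1/B)^{1/\gamma}2^{-j\beta}$. For large $M$ this exceeds $(2/M)2^{-j\beta}$. Consequently $b\le\beta$, and
$$
\|\eta\|_Q\ge2^{-jb}/(2M)\qquad\text{for }j\le j_1,\ Q\in\m D_j .
$$
Put $b'=b+\log_2(4AM)/j_1$, so that $b'-b\le C/\log N$. If $b'\ge\beta$, then $b$ is suitable. Assume that $b'<\beta$.

Every $R\in\m D_{j_1}$ is then $b'$-steep. A subcube $Q\subset R$ of relative side $u$ satisfies $\|\eta\|_Q\ge cu^{b'}\|\eta\|_R$. For $b'\le1$ this holds because $|f|\ge1/2$. For $b'>1$ we have $d=1$, and by Proposition \ref{tube} the set $\{|f|\le(cu)^{\lceil b'\rceil-1}\}$ has length less than $u$. Since $J(b'-b)\le C$, it follows that
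\begin{equation}\label{growth}
\|\eta\|_Q\ge c2^{-jb}\qquad\text{for all }j\le J,\ Q\in\m D_j .
\end{equation}

Fix $j\le J$ and $s\ge1$, and put $h=2^{-j}$ and $t=sh^b$. Let $R\in\m D_{\lfloor jb/\beta\rfloor}$ have side $r$, so that $r^\beta\le2^\beta t$. We must count the cubes of $\m D_j$ in $R$ that meet $\{|\eta|\le t\}$. Let $C_2$ be a large constant.

If $\|\eta\|_R\le C_2t$, then \eqref{growth} gives $r/h\le Cs^M$, so $R$ contains only $Cs^{dM}$ cubes of level $j$.

Otherwise $R$ is $\beta$-steep. If $\beta\le1$, then $|\eta|>t$ on $R$, and the count is zero. If $\beta>1$, then $d=1$, and by Proposition \ref{tube} the set $R\cap\{|\eta|\le t\}$ is a union of at most $C$ intervals. Let $h'\ge h$ be the least power of $2$ with $c(h')^b>t$, where $c$ is the constant in \eqref{growth}. Then $h'\le Cs^Mh$, and we may assume $h'\le1$, since otherwise the count is at most $1/h\le Cs^M$. By \eqref{growth}, none of our intervals contains a dyadic interval of length $h'$ and positive mass. Each therefore meets at most two of those, and hence at most $2h'/h\le Cs^M$ members of $\m D_j$. Thus $b$ is suitable. \qed

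\end{document}
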